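\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\varepsilon}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Aut{\mathrm{Aut}}
\def\SAut{\mathrm{SAut}}
\def\Out{\mathrm{Out}}
\def\IA{\mathrm{IA}}
\def\Jac{\mathrm{Jac}}
\def\tr{\mathrm{tr}}
\def\aug{\mathfrak{a}}


\begin{document}

\title{The cubic quotient of the automorphism group of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the automorphism group of a free group of any finite rank $n$ becomes finite once the
cubes of the Nielsen transvections are killed. This settles the case of exponent $3$ of a question
of Bridson and Vogtmann. The quotient is an extension of the automorphism group of the free Burnside
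group $B(n,3)$ by $\Lambda^3 \F_3^n$, except in rank $4$, where the kernel is three times larger.
\end{abstract}

\maketitle

\section{Introduction}

In 1902 W. Burnside showed that a finitely generated group of exponent $3$ is finite \cite{BUR}. The
largest such group on $n$ generators, $B(n,3)$, has order $3^{n + \binom{n}{2} + \binom{n}{3}}$
\cite{LW}. Some infinite groups already become finite when the cubic relation is imposed on one
conjugacy class of generators. This happens for the braid groups on at most $5$ strands \cite{COX},
and for the groups $\SL_n(\Z)$ \cite{MEN}.

M. Bridson and K. Vogtmann raised the corresponding problem for the automorphisms of a free group
$F_n = \langle x_1,\dots,x_n \rangle$. Call \emph{transvection} any conjugate in $\Aut(F_n)$ of the
automorphism $\rho$ which sends $x_1$ to $x_1 x_2$ and fixes the other generators. Let $Q(n,m)$ be the
quotient of $\Out(F_n)$ by the $m$-th powers of the transvections. They ask in \cite{BV2} for which $n$
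and $m$ this group is infinite. We answer this for $m=3$ and all $n$. Let $G_n$ be the quotient of
$\Aut(F_n)$ by the normal subgroup generated by $\rho^3$.

\begin{theorem} \label{theomain}
For every $n \geq 2$ the group $G_n$ is finite, and therefore so is $Q(n,3)$.
\end{theorem}

The earlier results that we know of are the following.
\begin{itemize}
\item Since $\Out(F_2) = \GL_2(\Z)$, the group $Q(2,m)$ is finite exactly when $m \leq 5$.
\item Some quotient of $Q(n,m)$ contains the free Burnside group $B(n-1,m)$, so that $Q(n,m)$ is infinite
for $n \geq 3$ and $m$ large \cite{BV1,BV2}.
\item For each $n$ there are infinitely many $m$ such that $Q(n,m)$ contains elements of infinite order
\cite{MP}.
\item The quotient of $F_2$ by the $m$-th powers of its primitive elements is finite exactly when
$m \leq 3$ \cite{BH}.
\end{itemize}
We are not aware of any pair with $n \geq 3$ and $m \geq 3$ for which $Q(n,m)$ was known to be finite.

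The proof also determines the group. Let $B = B(n,3)$ and $V = B/[B,B] = \F_3^n$. As $\rho^3$ acts trivially
on $B$, there is a natural morphism $G_n \to \Aut(B)$. We denote its kernel by $K_n$. The next statement
gathers propositions \ref{propAutB}, \ref{propI3}, \ref{proptrace} and \ref{propaction}.

\begin{theorem} \label{theostruct} Let $n \geq 2$.
\begin{itemize}
\item The morphism $G_n \to \Aut(B)$ is surjective.
\item If $n \neq 4$, then $K_n \simeq \Lambda^3 V$, with the natural action of $G_n$.
\item The group $K_4$ has order $3^5$.
\item The order of $G_n$ is $|\GL_n(\F_3)| \cdot 3^{N}$, where
$N = n \binom{n}{2} + (n+1) \binom{n}{3}$ if $n \neq 4$, and $N = 45$ if $n=4$.
\item The surjection $Q(n,3) \to \Out(B)$ is an isomorphism if $n \not\equiv 1 \pmod 3$. Otherwise its kernel
is isomorphic to $K_n$.
\end{itemize}
\end{theorem}

For instance $G_2$ has order $432$ and $Q(3,3)$ has order $8,188,128$. The last item gives a
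noncommutative counterpart of Mennicke's theorem on congruence subgroups, which holds in two ranks out of three.

\begin{corollary} The kernel of $\Out(F_n) \to \Out(B(n,3))$ is generated by the cubes of the transvections
if and only if $n \not\equiv 1 \pmod 3$.
\end{corollary}

The focus on a cubic quotient is suggested by, and our argument resembles in outline, I. Marin's proof that the cubic Hecke algebra on $5$ strands has finite
rank \cite{MARIN}. There, a cubic quotient is bounded from above by a filtration built from smaller cubic
quotients. The filtration stops because its last layer is generated by elements coming from the center of
a braid group, which act in the same way on the left and on the right. A separate argument provides the lower bound.

Here the smaller cubic quotients are Burnside groups (section \ref{sectprelim}) and the quotient of order
$24$ of the braid group on $3$ strands. The center of this braid group yields, in section \ref{sectG2}, an identity
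which turns certain partial conjugations into inner automorphisms of free factors. This gives
control of the first two layers of a filtration of $G_n$ (section \ref{sectfilt}). The last layer consists of
conjugations by central elements of Burnside groups, and section \ref{sectI3} shows that the filtration stops there.
In rank $4$ this needs an additional computation, deferred to section \ref{sectnu}. The lower bounds are in
section \ref{sectlower}. No step uses a computer.

\subsection{Perspectives}

The question of \cite{BV2} is left open for the other small exponents. Our starting point, lemma
\ref{lemprim}, is false for $m = 4$ in rank $2$ by \cite{BH}, although $B(2,4)$ is finite. We do not know whether
$Q(n,4)$ and $Q(n,6)$ are finite for $n$ large.

The analogous problem for powers of Dehn twists in mapping class groups goes back to Birman, see \cite{HUM}.
We prove nothing about it. One would first need a substitute for lemma \ref{lemprim} in which
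only the simple loops of a surface are required to have order $3$.

Finally, the extra factor $3$ in rank $4$ is detected by an action of $\SAut(F_4)$ on $243$ points, given by
explicit polynomials. We have no conceptual explanation of it.

\subsection{Applications}

Theorem \ref{theostruct} describes all the actions of $\Aut(F_n)$ in which a transvection has order $3$. It also
bounds the algebras generated by integral representations in which a transvection is unipotent of index at most $3$.

\begin{theorem} Let $n \geq 2$.
\begin{enumerate}
\item A quotient of $\Aut(F_n)$ in which $\rho^3 = 1$ is an extension of a quotient of $\GL_n(\F_3)$ by a finite $3$-group.
\item Suppose that $\Aut(F_n)$ acts linearly on $\Z^r$, with $(\rho-1)^3 = 0$. Then the subring of
$\mathrm{Mat}_r(\Z)$ spanned by its image has rank at most $|G_n|$, whatever $r$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
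By the order formula, the kernel of $G_n \to \GL_n(\F_3)$ is a $3$-group, and this gives (1). Let $\mathcal{A}$ be the ring
in (2). It is a free $\Z$-module of finite rank, and $\rho^3 - 1 = (\rho-1)^3 = 0$ in $\mathcal{A}/3\mathcal{A}$. Thus
$\mathcal{A}/3\mathcal{A}$ is a quotient of $\F_3 G_n$.
\end{proof}

\section{Preliminaries and notations}
\label{sectprelim}

We fix $n \geq 2$ and write $F = F_n$, $G = G_n$. Automorphisms are composed from right to left, and an
automorphism and its image in $G$ are denoted by the same symbol. We let $[u,v] = uvu^{-1}v^{-1}$, and
$\gamma_k$ denotes the $k$-th term of the lower central series. By Nielsen's theorem, $\Aut(F)$ is generated by $\rho$, the
permutations of the $x_i$, and the inversions $\eps_i : x_i \mapsto x_i^{-1}$. A formula defining an automorphism only
mentions the generators that are moved.

For $S \subset \{1,\dots,n\}$, let $F_S \subset F$ and $B_S \subset B$ be generated by the $x_j$, $j \in S$. We regard
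$\Aut(F_S)$ as a subgroup of $\Aut(F)$. When $S$ is the complement of $\{ i \}$ we write $F_{(i)}$ and $B_{(i)}$.
By \cite{LW} we have $\gamma_4 B = 1$, and commutators induce isomorphisms
$$
\Lambda^2 V \simeq \gamma_2 B/\gamma_3 B, \qquad \Lambda^3 V \simeq \gamma_3 B .
$$
We identify $u \wedge v \wedge w$ with $[[u,v],w]$, and put $d_S = x_j \wedge x_k \wedge x_l$ for $S = \{ j<k<l \}$.
The center of $B$ is $\gamma_3 B$ if $n \geq 3$, and $\gamma_2 B$ if $n=2$.

The first lemma is Burnside's argument, in which only primitive elements turn out to be needed.

\begin{lemma} \label{lemprim}
The quotient of $F_r$ by the cubes of its primitive elements is $B(r,3)$.
\end{lemma}
\begin{proof}
We show by induction on $r$ that this quotient has exponent $3$, the case $r=1$ being clear. Let $H$ be the image
of $F_{r-1}$, which has exponent $3$ by induction, and let $x = x_r$. For $w \in H$ the element $xw$ is the image of a
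primitive element, so $xwx = w^{-1}x^{-1}w^{-1}$. Using this for $w$ and for $w^{-1}$ we get
$$
x \cdot wxw^{-1} = w^{-1}x^{-1}w = wxw^{-1} \cdot x .
$$
So the $H$-conjugates of $x$ generate an abelian normal subgroup $X$, and the whole group is $XH$. For $w \in H$,
the map $\xi \mapsto (\xi w)^3 = \xi \cdot w \xi w^{-1} \cdot w^2 \xi w^{-2}$ is an endomorphism of $X$. It kills
each $uxu^{-1}$, $u \in H$, because $uxu^{-1}w$ is conjugate to $x \cdot u^{-1}wu$. Hence it is trivial.
\end{proof}

For $u,v \in F_{(i)}$ and $w \in F_S$ we define
$$
E_i(u,v) : x_i \mapsto u^{-1} x_i v, \qquad \iota_S(w) : x_j \mapsto w x_j w^{-1} \quad (j \in S).
$$
The maps $E_i$ and $\iota_S$ are group morphisms. We put $L_i(u) = E_i(u,1)$, $R_i(u) = E_i(1,u)$,
$C_i(u) = E_i(u,u)$, and $\iota = \iota_{\{1,\dots,n\}}$. An automorphism is said to \emph{avoid} $x_i$ if it fixes $x_i$
and preserves $F_{(i)}$. The following identities hold in $\Aut(F)$, as one checks on the generators.

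\begin{lemma} {\ } \label{lemformulas}
\begin{enumerate}
\item If $\varphi$ avoids $x_i$, then $\varphi E_i(u,v) \varphi^{-1} = E_i(\varphi(u),\varphi(v))$. Moreover
$\eps_i E_i(u,v) \eps_i = E_i(v,u)$.
\item If $\varphi \in \Aut(F_S)$, then $\varphi \iota_S(w) \varphi^{-1} = \iota_S(\varphi(w))$.
\item If $S \subset S'$ and $w \in F_S$, then $\iota_{S'}(w) = \iota_S(w) \prod_{i \in S' \setminus S} C_i(w)^{-1}$.
\item $R_i(u) C_i(v) R_i(u)^{-1} = R_i([u,v]) C_i(v)$.
\item If $w$ involves neither $x_i$ nor $x_j$, then $C_i(w)C_j(w)$ commutes with $\Aut(F_{\{i,j\}})$.
\item $L_i(x_j)^{-1} L_j(x_i) R_i(x_j)$ sends $x_i$ to $x_j$ and $x_j$ to $x_i^{-1}$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{lemcolumns}
The maps $E_i$ and $\iota_S$ induce morphisms $B_{(i)} \times B_{(i)} \to G$ and $B_S \to G$.
\end{lemma}
\begin{proof}
If $p$ is primitive in $F_{(i)}$, then $L_i(p)$ and $R_i(p)$ are transvections. If $p$ is primitive in $F_S$, then
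$\iota_S(p)$ is conjugate to $\iota_S(x_j) = \prod_{k \in S \setminus \{ j \}} C_k(x_j)^{-1}$, which is a product of commuting
transvections. In both cases the cube is trivial in $G$, and lemma \ref{lemprim} applies.
\end{proof}

From now on the arguments of $E_i$ and $\iota_S$ are taken in Burnside groups whenever we compute in $G$.

Let $\IA_n$ be the kernel of $\Aut(F) \to \GL_n(\Z)$, and $I$ its image in $G$. By \cite{MAG}, $\IA_n$ is generated by the
\emph{Magnus generators} $C_i(x_j)$ and $R_i([x_j,x_k])$, with $i,j,k$ distinct. By lemma \ref{lemformulas} (4) it is
therefore the normal closure of $C_1(x_2)$. We say that such a generator \emph{moves} $x_i$ and \emph{uses} $x_j$, or $x_j$ and
$x_k$. It avoids all the other generators of $F$.

\section{The group $G_2$}
\label{sectG2}

Recall from \cite{COX} that $\langle \alpha,\beta \mid \alpha\beta\alpha = \beta\alpha\beta,\ \alpha^3 = 1 \rangle$ is isomorphic to
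$\SL_2(\F_3)$. In this group the central element $(\alpha\beta\alpha)^2$ has order $2$.

\begin{lemma} \label{lemcenter}
In $G$ we have $\iota_{\{j,k\}}([x_j,x_k]) = 1$ for all $j \neq k$.
\end{lemma}
\begin{proof}
Write $x = x_j$, $y = x_k$, $S = \{ j,k \}$, and consider the transvections $\alpha : y \mapsto yx$ and
$\beta : x \mapsto xy^{-1}$. Both $\alpha\beta\alpha$ and $\beta\alpha\beta$ are equal to
$\Delta : x \mapsto y^{-1},\ y \mapsto yxy^{-1}$. One finds $\Delta^2 = \iota_S(yx) \eps_j \eps_k$, whence
$\Delta^4 = \iota_S(yx)\iota_S(y^{-1}x^{-1}) = \iota_S([y,x])$. Since $\alpha^3 = 1$ in $G$, we have $\Delta^4 = 1$ in $G$.
\end{proof}

\begin{corollary} \label{corinner} For distinct $i,j,k$, the following holds in $G$.
\begin{enumerate}
\item $C_j(x_k)$ and $C_k(x_j)$ commute.
\item $C_i([x_j,x_k]) = \iota_{\{i,j,k\}}([x_j,x_k])^{-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
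For (1), note that $C_j(x_k) = \iota_{\{j,k\}}(x_k)^{-1}$. For (2), use lemma \ref{lemformulas} (3).
\end{proof}

\begin{lemma} \label{lemGL} $G/I \simeq \GL_n(\F_3)$.
\end{lemma}
\begin{proof}
The group $G/I$ is the quotient of $\GL_n(\Z)$ by the normal closure of the cube of an elementary matrix. For $n \geq 3$ this
normal closure is the congruence subgroup of level $3$ \cite{MEN}. The same is true for $n = 2$, because
$\SL_2(\Z)$ is generated by two elementary matrices which satisfy the braid relation.
\end{proof}

\section{The group $G_n$ as an extension of $\Aut(B)$}
\label{sectfilt}

Let $M_i \subset G$ be the image of $E_i$. It has the normal subgroups
$$
P_i = C_i(B_{(i)}) R_i(\gamma_2 B_{(i)}), \qquad
Y_i = C_i(\gamma_2 B_{(i)}) R_i(\gamma_3 B_{(i)}), \qquad
T_i = C_i(\gamma_3 B_{(i)}),
$$
and $T_i$ is central in $M_i$. The group $P_i$ lies in $I$ and contains the Magnus generators moving $x_i$.

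We let $I_2$ be the normal closure in $G$ of $\eta = C_1([x_2,x_3])$, with $I_2 = 1$ if $n = 2$. We let $I_3$ be the normal
closure of $\iota(\gamma_3 B)$ and of the $T_i$. Note that $\iota(\gamma_3 B)$ is normal in $G$ and is centralized by $I$.

By lemma \ref{lemformulas} (4) we have $Y_i \subset I_2$. By lemma \ref{lemformulas} (3) we have
$\iota_S(\gamma_3 B_S) \subset I_3$ for all $S$. The same formula and lemma \ref{lemcenter} give
$\iota(\gamma_2 B) \subset I_2$. We thus have a filtration $I \supset I_2 \supset I_3$.

\begin{lemma} \label{lemeasy}
Let $\varphi$ be either an element of $P_i$, or an element of $\IA_n$ avoiding $x_i$.
\begin{enumerate}
\item We have $[\varphi,P_i] \subset Y_i$, $[\varphi,Y_i] \subset T_i$ and $[\varphi,T_i] = 1$.
\item If $\varphi$ avoids $x_i$ and acts trivially on $B/\gamma_3 B$, then $[\varphi,P_i] \subset T_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
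Conjugation by $\varphi$ sends $E_i(u,v)$ to $E_i(\theta(u),\theta'(v))$, for two automorphisms $\theta,\theta'$ of $B_{(i)}$.
They are inner in the first case, and both induced by $\varphi$ in the second. In either case they act trivially on each
$\gamma_k/\gamma_{k+1}$, and they agree modulo $\gamma_3$, hence on $\gamma_2$. If $u \equiv v$ modulo $\gamma_2$, it follows that
$\theta(u)u^{-1}$ and $\theta'(v)v^{-1}$ lie in $\gamma_2$ and agree modulo $\gamma_3$. If $u \in \gamma_2$ and $u \equiv v$ modulo
$\gamma_3$, they are equal and lie in $\gamma_3$. This gives (1). In (2), the element $\theta(u)u^{-1}$ lies in $\gamma_3$ and depends
only on $u$ modulo $\gamma_2$.
\end{proof}

\subsection{The quotient $I/I_2$}

\begin{proposition} \label{propI1}
The group $I/I_2$ is abelian, of order at most $3^{n\binom{n}{2}}$.
\end{proposition}
\begin{proof}
Up to inverses there are $n(n-1) + n\binom{n-1}{2} = n\binom{n}{2}$ Magnus generators, and their cubes are trivial. We show
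that they commute in $G/I_2$. By lemma \ref{lemeasy}, we need only consider two generators each of which uses the letter moved
by the other. Up to permutations and inverses, these pairs are
$$
\big(C_1(x_2),C_2(x_1)\big), \quad \big(C_1(x_2),R_2([x_k,x_1])\big), \quad \big(R_1([x_l,x_2]),R_2([x_k,x_1])\big),
$$
with $k,l \geq 3$. The first pair commutes by corollary \ref{corinner}.

Conjugating the first pair by $R_2(x_k)$, we find that $C_1(x_2)C_1(x_k)$ commutes with $R_2([x_k,x_1])C_2(x_1)$. The factor
$C_1(x_k)$ avoids $x_2$, so it commutes with $P_2$ and can be removed. Since $C_1(x_2)$ commutes with $C_2(x_1)$, the second
pair commutes.

Conjugating the second pair by $R_1(x_l)$, we find that $R_1([x_l,x_2])C_1(x_2)$ commutes with
$$R_2([x_k,x_1x_l]) \equiv R_2([x_k,x_1])R_2([x_k,x_l]).$$
The last factor avoids $x_1$ and can be removed. Since the second pair commutes, so does the third.
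\end{proof}

\subsection{The quotient $I_2/I_3$: the action of $I$}

\begin{proposition} \label{propI2}
We have $[I,I_2] \subset I_3$.
\end{proposition}
\begin{proof}
We work in $G/I_3$. As $I$ is normal, it suffices to show that $\eta$ commutes with every Magnus generator $g$. If $g$ moves
$x_1$ or avoids $x_1$, this is lemma \ref{lemeasy} (1). If $g$ moves some $x_j$ with $j \geq 4$, this is lemma \ref{lemeasy} (2)
for $\varphi = \eta$. By symmetry we may thus assume that $g$ moves $x_2$ and uses $x_1$.

Let $S = \{1,2,3\}$ and $c = [x_2,x_3]$, so that $\eta = \iota_S(c)^{-1}$ by corollary \ref{corinner}. If $g \in \Aut(F_S)$, then
$g\eta g^{-1} = \iota_S(g(c))^{-1} \equiv \eta$, because $g(c) \equiv c$ modulo $\gamma_3 B_S$. In particular $\eta$ commutes with
$C_2(x_1)$.

There remains $g = R_2([x_k,x_1])$ with $k \geq 4$. Conjugating the pair $(\eta,C_2(x_1))$ by $R_2(x_k)$, we find that
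$\eta\, C_1([x_k,x_3])$ commutes with $g\, C_2(x_1)$. By lemma \ref{lemeasy} (2), the factor $C_1([x_k,x_3])$ commutes with $P_2$.
Hence $\eta$ commutes with $g$.
\end{proof}

\subsection{The quotient $I_2/I_3$: generators}

By the last proposition $I_2/I_3$ is abelian, and $G$ acts on it through $\GL_n(\F_3)$. In the next proof we write this module
additively.

\begin{proposition} \label{propI2gen}
The group $I_2/I_3$ is generated by the images of the $Y_i$, and has order at most $3^{n\binom{n}{3}}$.
\end{proposition}
\begin{proof}
Let $Y$ be the subgroup generated by these images. It is spanned over $\F_3$ by the elements $C_i([x_j,x_k])$, $j<k$, and $R_i(d_S)$,
whose number is $n\binom{n-1}{2} + n\binom{n-1}{3} = n\binom{n}{3}$. It contains $\eta$, and it is stable under permutations and
inversions. So we only have to show that it is stable under $\rho = R_1(x_2)$. For $i \neq 2$, the element $\rho$ lies in $M_i$ or
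avoids $x_i$, and normalizes $Y_i$. The generators of $Y_2$ are of three kinds.

(a) $C_2([x_1,x_k])$ with $k \geq 3$. This is $-\iota_{\{1,2,k\}}([x_1,x_k])$, so $\rho$ sends it to
$$
-\iota_{\{1,2,k\}}([x_1x_2,x_k]) = C_2([x_1,x_k]) + C_1([x_2,x_k]).
$$

(b) $R_2(d)$, where $d$ involves neither $x_1$ nor $x_2$. In $\Aut(F)$ we have
$\rho R_2(d) \rho^{-1} = R_1(x_2d^{-1}x_2^{-1})R_2(d)$, so $\rho$ sends it to $R_2(d) - R_1(d)$.

(c) $C_2(c)$ and $R_2([x_1,c])$, where $c = [x_k,x_l]$ with $k,l \geq 3$. By lemma \ref{lemformulas} (5), the element
$J = C_1(c) + C_2(c)$ is fixed by $\Aut(F_{\{1,2\}})$. Therefore $\rho \cdot C_2(c) = J - \rho \cdot C_1(c)$ belongs to $Y$. Now let
$\beta = R_2(x_1)^{-1}$. By lemma \ref{lemformulas} (4) we have $R_2([x_1,c]) = C_2(c) - \beta \cdot C_2(c)$, so it remains to see
that $\rho\beta \cdot C_2(c) \in Y$. The automorphism $\beta\rho\beta$ acts on $V$ by $x_1 \mapsto x_2$, $x_2 \mapsto -x_1$, and so it sends
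$C_2(c)$ to $C_1(c)$. Hence
$$
\rho\beta \cdot C_2(c) = \beta^{-1} \cdot C_1(c) = J - \beta^{-1} \cdot C_2(c) \in Y. \qedhere
$$
\end{proof}

\begin{proposition} \label{propAutB}
The natural morphism induces an isomorphism $G/I_3 \simeq \Aut(B)$. In other words it is surjective, and $K_n = I_3$.
\end{proposition}
\begin{proof}
The group $\Aut(B)$ has a filtration with quotients $\GL(V)$, $\mathrm{Hom}(V,\Lambda^2 V)$ and $\mathrm{Hom}(V,\Lambda^3 V)$. The group $G$
maps onto the first one. Up to signs, the Magnus generators give the standard basis of the second, and the $C_i([x_j,x_k])$ and $R_i(d_S)$
give the standard basis of the third. So $G \to \Aut(B)$ is onto. It kills $I_3$, because $\gamma_3 B$ is central. Finally
$|G/I_3| \leq |\Aut(B)|$ by lemma \ref{lemGL} and propositions \ref{propI1} and \ref{propI2gen}.
\end{proof}

\section{The group $I_3$}
\label{sectI3}

If $n = 2$ then $I_3 = 1$. If $n = 3$ then the $T_i$ are trivial and $I_3 = \iota(\gamma_3 B)$. In this section we assume $n \geq 4$.

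\subsection{Rank at least $5$}

\begin{lemma} \label{lemz} Let $n \geq 5$. There is a $G$-equivariant morphism $z : \Lambda^3 V \to G$ such that $z(d) = C_i(d)$ for all $i$ and all
$d \in \gamma_3 B_{(i)}$. Its image is centralized by $I$.
\end{lemma}
\begin{proof}
Let $|S| = 3$, $d = d_S$, and let $i,j \notin S$ be distinct. The element $C_i(d)$ is central in $M_i$. It also commutes with $M_j$, since it
avoids $x_j$ and acts trivially on $B$. So it commutes with the automorphism of lemma \ref{lemformulas} (6), which conjugates it into
$C_j(d)$. Therefore $z_S = C_i(d_S)$ does not depend on $i \notin S$. Let $Z$ be the group generated by the $z_S$. It contains all the $T_i$, and
it is normalized by the permutations and the inversions.

Let $\varphi$ be one of $\rho^{\pm 1}$ and $C_1(x_2)$. If $S$ meets $\{1,2\}$, we can choose $i \notin S \cup \{1,2\}$, because $n \geq 5$.
Then $\varphi$ avoids $x_i$, and $\varphi z_S \varphi^{-1} = C_i(\varphi(d_S))$. If $S$ does not meet $\{1,2\}$, then $z_S \in T_1$ commutes with
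$\varphi \in M_1$, and $\varphi(d_S) = d_S$. Hence $Z$ is normal in $G$ and is centralized by $C_1(x_2)$. It is then centralized by the normal closure $I$
of this element, and in particular it is abelian. So $d_S \mapsto z_S$ extends to a morphism, which is equivariant by the formulas above.
\end{proof}

\subsection{Rank $4$}

For $n = 4$ there is no spare generator, and lemma \ref{lemz} fails. Its failure is measured by the element
$$
\nu = \big[ C_1(x_4), \big[ C_4(x_1), C_4([x_2,x_3]) \big] \big] \in I_3.
$$
The following lemma is proved in section \ref{sectnu}.

\begin{lemma} \label{lemnu} Let $n=4$. Then $\nu^3 = 1$, $\eps_1 \nu \eps_1 = \nu^{-1}$, the subgroup $\langle \nu \rangle$ is normal in $G$, and
$[I,T_4] \subset \langle \nu \rangle$.
\end{lemma}

\begin{lemma} \label{lemz4} Let $n=4$. Modulo $\langle \nu \rangle$, the group $I_3$ is centralized by $I$, and is generated by $\iota(\gamma_3 B)$ and
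the $T_i$.
\end{lemma}
\begin{proof}
The $T_i$ are conjugate to each other, so the first assertion follows from lemma \ref{lemnu}. For the second, it suffices to check that the product of the
$T_i$ is normalized by $\rho$ modulo $\langle \nu \rangle$. Each $T_i$ with $i \neq 2$ is normalized by $\rho$. By lemma \ref{lemformulas} (1), the group $T_2$ is
generated by $t = [C_4(x_3),C_2([x_1,x_4])]$. The element $C_4(x_3)$ commutes with $\rho$. By case (a) in the proof of proposition \ref{propI2gen},
$$
\rho\, C_2([x_1,x_4]) \rho^{-1} \equiv C_2([x_1,x_4]) C_1([x_2,x_4]) \pmod{I_3}.
$$
Modulo $\langle \nu \rangle$, the commutator map $I \times I_2 \to I_3$ is bimultiplicative and trivial on $I \times I_3$. Thus
$\rho t \rho^{-1} \equiv t \cdot [C_4(x_3),C_1([x_2,x_4])]$, and the last factor lies in $T_1$ by lemma \ref{lemeasy}.
\end{proof}

\subsection{Inner automorphisms}

We put $\nu = 1$ when $n \geq 5$. For every $n \geq 4$, we now know that $W = I_3/\langle \nu \rangle$ is an $\F_3$-vector space on which $I$ acts trivially,
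and that it is spanned by the $\iota(d_S)$ and the $C_i(d_S)$, $i \notin S$.

\begin{lemma} \label{lemfour} Let $S' = \{1,2,3,4\}$ and $d = d_{\{2,3,4\}}$. Then $\iota_{S'}(d) = 1$.
\end{lemma}
\begin{proof}
By lemma \ref{lemformulas} (2) we have $\iota_{S'}(d) = [R_1(d),\iota_{S'}(x_1)]$, and $\iota_{S'}(x_1)$ is the product of the $C_k(x_1)^{-1}$ for $k = 2,3,4$.
Since $R_1(d) \in I_2$, the class of $\iota_{S'}(d)$ in $W$ is $\xi_2 + \xi_3 + \xi_4$, where $\xi_k$ is the class of $[R_1(d),C_k(x_1)^{-1}]$. The cycle
$(2\,3\,4)$ fixes $R_1(d)$, and so permutes the $\xi_k$ cyclically.

Each of $\eps_2,\eps_3,\eps_4$ inverts $R_1(d)$ and fixes $C_2(x_1)$, so it sends $\xi_2$ to $-\xi_2$. On the other hand, $\iota(d_S)$ and $C_i(d_S)$ are
eigenvectors of every $\eps_m$, with eigenvalue $-1$ exactly when $m \in S$. Therefore $\xi_2$ is a linear combination of those with $S = \{2,3,4\}$, and these
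are fixed by the cycle $(2\,3\,4)$. It follows that $\xi_2 = \xi_3 = \xi_4$, and that their sum is $0$.

So $\iota_{S'}(d) \in \langle \nu \rangle$. As $\eps_1$ fixes $\iota_{S'}(d)$ and inverts $\nu$, we get $\iota_{S'}(d) = 1$.
\end{proof}

\begin{proposition} {\ } \label{propI3}
\begin{enumerate}
\item If $n \geq 5$, then $I_3 = z(\Lambda^3 V)$, and $\iota(d) = z(d)^{4-n}$ for all $d \in \Lambda^3 V$.
\item If $n = 4$, then $\iota(\gamma_3 B) = 1$, and $I_3$ is generated by $\nu$ and the $T_i$. Its order is at most $3^5$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use lemma \ref{lemfour} and its images under permutations. For $n=4$ they say that $\iota(\gamma_3 B) = 1$, and (2) follows from lemma \ref{lemz4}.
For $n \geq 5$ they give $\iota_S(d_S) = z(d_S)$ by lemma \ref{lemformulas} (3). The same formula then gives
$\iota(d_S) = z(d_S) z(d_S)^{-(n-3)}$.
\end{proof}

Together with proposition \ref{propAutB}, this proves theorem \ref{theomain}.

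\section{Lower bounds}
\label{sectlower}

\subsection{The trace of the Jacobian matrix}

Traces of Jacobian matrices were used in \cite{BGLM} and \cite{MOR} to study automorphisms of free nilpotent groups. We need a variant in
characteristic $3$.

Let $\aug$ be the augmentation ideal of $\F_3 F$, and $A = \F_3 F/\aug^4$. We identify $\aug^k/\aug^{k+1}$ with $V^{\otimes k}$, and put $X_i = x_i - 1$. In particular
$V^{\otimes 3} \subset A$. Let $\mathfrak{j} \subset A$ be the ideal generated by $V^{\otimes 3}$ and the elements $(g-1)^2 = 1 + g + g^2$, $g \in F$. Then
$\mathfrak{j}^2 = 0$. Let $U_0 \subset V^{\otimes 3}$ be spanned by the $v \otimes v \otimes v$, and let $U$ be the sum of $U_0$ and of the span $[\mathfrak{j},A]$ of the
additive commutators. The latter space is spanned by the tensors $v \otimes v \otimes u - u \otimes v \otimes v$. All these subspaces are stable under $\Aut(F)$.

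We denote by $\partial_j$ the Fox derivatives \cite{FOX}. They satisfy $\partial_j(uv) = \partial_j u + u \partial_j v$ and $w - 1 = \sum_j (\partial_j w) X_j$. The matrices
$\Jac(\varphi) = (\partial_j \varphi(x_i))_{i,j}$, reduced in $\GL_n(A)$, obey the chain rule
$\Jac(\varphi\psi) = \varphi(\Jac(\psi)) \Jac(\varphi)$. Let $\Gamma$ be the kernel of $\Aut(F) \to \Aut(B)$.

\begin{lemma} \label{lemtrace} The formula $\delta(\varphi) = \tr(\Jac(\varphi) - 1)$ defines an $\Aut(F)$-equivariant morphism $\Gamma \to \mathfrak{j}/U$. It factors through $K_n$.
\end{lemma}
\begin{proof}
If $w$ is a product of cubes, then $w - 1 \in U_0$ and $\partial_j w \in \mathfrak{j}$, since $u^3 - 1 = (u-1)^3$ and $\partial_j(u^3) = (1+u+u^2)\partial_j u$.
Let $\varphi \in \Gamma$. For every $g \in F$, the element $\varphi(g)g^{-1}$ is a product of cubes. Hence $\Jac(\varphi) - 1$ has its entries in $\mathfrak{j}$, the map
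$\varphi - 1$ sends $A$ into $U_0$, and $\varphi$ acts trivially on $\aug^2/\aug^4 \supset \mathfrak{j}$. By the chain rule and $\mathfrak{j}^2 = 0$, the map $\delta$ is a morphism.

Let $\alpha \in \Aut(F)$, $P = \Jac(\alpha)$ and $\psi = \alpha\varphi\alpha^{-1}$. The chain rule applied to $\psi\alpha = \alpha\varphi$ gives
$$
\Jac(\psi) = \psi(P)^{-1} \alpha(\Jac(\varphi)) P .
$$
Now $U_0$ is an ideal of $A$, and $\psi(P) \equiv P$ modulo $U_0$. So $\Jac(\psi) - 1 \equiv P^{-1} \alpha(\Jac(\varphi) - 1) P$ modulo $U_0$, and taking traces yields
$\delta(\psi) = \alpha(\delta(\varphi))$. Finally the diagonal entries of $\Jac(\rho^3)$ are equal to $1$. Thus $\delta$ kills $\rho^3$ and all its conjugates.
\end{proof}

\begin{proposition} \label{proptrace} If $n = 3$, then $\iota$ is injective on $\gamma_3 B$. If $n \geq 5$, then $z$ is injective. If $n=4$, then $I_3/\langle \nu \rangle$ has order $3^4$.
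\end{proposition}
\begin{proof}
Let $S = \{j<k<l\}$, and write $jkl$ for $X_jX_kX_l$. Define a linear form $f_S$ on $V^{\otimes 3}$ by adding the coefficients of $jkl$ and $lkj$, and subtracting those of
$jlk$ and $klj$. It vanishes on the tensors $v \otimes v \otimes v$ and $v \otimes v \otimes u - u \otimes v \otimes v$, hence on $U$.

For $d = [[x_j,x_k],x_l] \in F$, the element $d - 1$ is equal in $A$ to $D_S = jkl - kjl - ljk + lkj$. If $i \notin S$, then
$\partial_i(d^{-1}x_id) = d^{-1}$, so $\delta(C_i(d)) = -D_S$. We have $f_S(-D_S) = -2 \neq 0$, and $f_{S'}(D_S) = 0$ for $S' \neq S$. So the $\delta(C_i(d_S))$ are linearly independent,
one $i$ being chosen for each $S$. This settles the case $n \geq 5$. It also settles the case $n=4$: the element $\nu$ lies in $[I,T_4]$, and $I$ acts trivially on
$V^{\otimes 3}$, so $\delta(\nu) = 0$.

Let $n=3$. In $A$ we have $\partial_i(dx_id^{-1}) = d - X_i \partial_i d$. Therefore
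$$
\delta(\iota(d)) = 3D_S - \sum_i X_i \partial_i d = -(ljk - lkj - klj + jlk),
$$
and $f_S$ takes the value $1$ on this element.
\end{proof}

\subsection{An action on $243$ points}

Let $\SAut(F) \subset \Aut(F)$ be the preimage of $\SL_n(\Z)$. We call the $x_i^{\pm 1}$ \emph{letters}, and write $\bar a = a^{-1}$. For two letters $a,b$ with
different indices, let $e_{ab}$ be the transvection $a \mapsto ab$. By \cite{GER}, for $n \geq 3$, the group $\SAut(F)$ is presented by the generators $e_{ab}$ and the relations
\begin{itemize}
\item[(G1)] $e_{ab}e_{a\bar b} = 1$;
\item[(G2)] $e_{ab}e_{cd} = e_{cd}e_{ab}$ if $a \notin \{c,d,\bar d\}$ and $b \notin \{c,\bar c\}$;
\item[(G3)] $e_{bc}e_{ab} = e_{ab}e_{ac}e_{bc}$ if $a,b,c$ have distinct indices;
\item[(G4)] $w_{ab} = w_{\bar a \bar b}$ and $w_{ab}^4 = 1$, where $w_{ab} = e_{\bar a \bar b}e_{\bar b a}e_{ab}$.
\end{itemize}

Let $n=4$. We denote by $v_1,\dots,v_4$ the coordinates of $v \in V$, and put $v_a = \pm v_i$ for $a = x_i^{\pm 1}$. Let $\sigma(v) = v_1v_2v_3v_4$. Label the three partitions
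of $\{1,2,3,4\}$ into pairs by the three elements of $\F_3$, and let $\tau_{ij}$ be the label of the partition containing $\{i,j\}$. If $a,b$ have indices $i,j$, we let $e_{ab}$ act on
$V \times \F_3$ by
$$
(v,s) \mapsto \big(v',\ s + \tau_{ij}(\sigma(v') - \sigma(v))\big),
$$
where $v'$ is obtained from $v$ by adding $v_a + 1$ to $v_b$. The affine action on $V$ corresponds to a well-known class in $H^1(\Aut(F);V)$, see \cite{SAT}. What is special to rank $4$
is that it lifts.

\begin{proposition} \label{propaction} These formulas define an action of $\SAut(F_4)$, in which $\rho^3$ acts trivially and $\nu$ does not. Hence $\nu \neq 1$ in $G_4$.
\end{proposition}
\begin{proof}
The relations hold on $V$. This is immediate for (G1) and (G2). Both sides of (G3) add $v_a + 1$ to $v_b$ and $v_a + v_b + 2$ to $v_c$. Finally $w_{ab}$ acts by
$(v_a,v_b) \mapsto (-v_b,v_a)$, which gives (G4).

It remains to compare the increments of $s$. When all the generators in a relation have the same label, these increments telescope and the relation holds. This covers (G1), (G4), the
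relation $\rho^3 = 1$, and the instances of (G2) which involve two or four indices. For the same reason, the validity of a relation is not affected by adding a constant to all the labels. Nor is it
affected by changing the sign of the labels or of $\sigma$. So we may rename the letters, and assume that the remaining relations involve $a = x_1$, $b = x_2$, $c = x_3$, with
$\tau_{12} = 0$, $\tau_{13} = 1$, $\tau_{23} = -1$. Put $u = v_1 + 1$ and $y = v_2 + 1$.
\begin{itemize}
\item The elements $e_{ab}$ and $e_{cb}$ only change $v_2$, and their increments do not depend on $v_2$. So they commute.
\item The increments of $e_{\bar a c}e_{ab}$ and $e_{ab}e_{\bar a c}$ differ by $v_4v_1(1+v_1)(1-v_1)$, which is zero on $\F_3$.
\item The increment of $e_{bc}e_{ab}$ is $-v_1v_4(v_2+u)(y+u)$, and that of $e_{ab}e_{ac}e_{bc}$ is $v_1v_4(-v_2y + v_2u)$. Their difference is
$-v_4v_1(v_1+1)(v_1+2)$, which is zero on $\F_3$.
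\end{itemize}
So we have an action. Since $\rho$ commutes with $\eps_3$, every transvection is conjugate to $\rho$ in $\SAut(F)$, and its cube acts trivially.

The element $C_i(x_j) = e_{x_ix_j}e_{\bar x_i x_j}$ subtracts $1$ from $v_j$, and subtracts $\tau_{ij}\prod_{k \neq j}v_k$ from $s$. It follows that
$C_4([x_2,x_3]) = [C_4(x_2),C_4(x_3)]$ fixes $v$ and adds $(\tau_{42} - \tau_{43})v_1v_4$ to $s$. For a map of the form $(v,s) \mapsto (v,s+h(v))$, taking the commutator with $C_i(x_j)$
replaces $h$ by its finite difference in the variable $v_j$. So $\nu$ adds to $s$ the constant $\tau_{42} - \tau_{43} \neq 0$.
\end{proof}

\subsection{Proof of theorem \ref{theostruct}}

The first three items follow from propositions \ref{propAutB}, \ref{propI3}, \ref{proptrace} and \ref{propaction}, and from the description of $I_3$ for $n \leq 3$. The fourth follows
from $|\Aut(B)| = |\GL_n(\F_3)| \cdot 3^{n\binom{n}{2} + n\binom{n}{3}}$.

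For the last one, note that $Q(n,3) = G/\iota(B)$. An element $\iota(w)$ lies in $K_n$ exactly when $w$ is central in $B$. So the kernel of $Q(n,3) \to \Out(B)$ is trivial for $n=2$, and is
$K_n/\iota(\gamma_3 B)$ for $n \geq 3$. For $n=3$ this is trivial. For $n \geq 4$, proposition \ref{propI3} shows that $\iota(\gamma_3 B)$ is equal to $K_n$ if $n \not\equiv 1 \pmod 3$, and is trivial otherwise.
\qed

\section{Proof of lemma \ref{lemnu}}
\label{sectnu}

Here $n=4$. We put $c = [x_2,x_3]$ and
$$
a = C_4(x_1), \quad b = C_1(x_4), \quad p = C_4(c), \quad q = C_1(c),
$$
$$
t_4 = [a,p] = C_4([x_1,c]), \qquad t_1 = [b,q] = C_1([x_4,c]).
$$
Then $t_i$ generates $T_i$, and $\nu = [b,t_4]$. We will use repeatedly that $[gh,t] = [g,t]$ if and only if $h$ commutes with $t$.

\subsection{An abelian subgroup}

The argument of this subsection is close to the simplification of the Steinberg relations of type $A_3$ in odd characteristic, see \cite{BD}.

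The elements $a$ and $b$ commute by corollary \ref{corinner}. The group $\langle p,a \rangle \subset M_4$ has exponent $3$, and so has $\langle q,b \rangle \subset M_1$. The element $pq$ has
trivial cube and commutes with $q$, and also with $b$ by lemma \ref{lemformulas} (5). So $\langle p,b \rangle$ has exponent $3$ as well, and $[b,p] = [b,q^{-1}] = t_1^{-1}$.

Arrange the elements $p_{ij} = a^ib^j\,p\,b^{-j}a^{-i}$, for $i,j \in \Z/3$, in a square. In a group of exponent $3$, the three conjugates of an element by the powers of another one commute and have
product $1$. So in each row and each column of the square the entries commute and have product $1$. Computing $p_{22}$ from its row and from its column, we get
$$
p_{00}p_{10}p_{01}p_{11} = p_{22} = p_{00}p_{01}p_{10}p_{11}.
$$
Thus $p_{10}$ and $p_{01}$ commute. Permuting rows and columns, we see that all the $p_{ij}$ commute.

They generate an $\F_3$-vector space on which $a$ and $b$ act, with $1 + b + b^2 = 0$, that is $b^{-1} - 1 = -(b-1)$. In this module $\nu = (b-1)(a-1)p = (a-1)(b-1)p$. We deduce
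\begin{equation} \label{eqnu}
\nu^3 = 1, \qquad \nu^{-1} = [a,t_1] = [b,t_4^{-1}] = [b^{-1},t_4].
\end{equation}

\subsection{The subgroup $\langle \nu \rangle$ is normal}

The inversions $\eps_1,\eps_2,\eps_3$ and the transposition $(2\,3)$ fix $b$ and invert $t_4$. The inversion $\eps_4$ inverts $b$ and fixes $t_4$. The transposition $(1\,4)$ sends $[b,t_4]$ to
$[a,t_1]$. By \eqref{eqnu}, all of them send $\nu$ to $\nu^{-1}$.

Consider conjugation by $R_1(x_2)$. It fixes $t_1$, which is central in $M_1$, and it sends $a$ to $a\,C_4(x_2)$. Since $C_4(x_2)$ commutes with $t_1$ by lemma \ref{lemeasy}, it fixes
$[a,t_1]$, and so it fixes $\nu$. It also fixes $t_4$, by lemma \ref{lemformulas} (1), and it sends $b$ to $R_1([x_2,x_4])\,b = b\,R_1([x_2,x_4])$. As $[b,t_4]$ is unchanged, $R_1([x_2,x_4])$
commutes with $t_4$. The permutations of $\{1,2,3\}$ normalize $T_4$, and therefore
\begin{equation} \label{eqcomm}
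R_j([x_k,x_4]) \mbox{ centralizes } T_4 \mbox{ for all distinct } j,k \in \{1,2,3\}.
\end{equation}

Consider now conjugation by $R_2(x_1)$. It fixes $t_4$. A direct computation in $\Aut(F)$ shows that it sends $b$ to $R_2([x_1,x_4^{-1}])\,b$. In $G$ this is equal to $b\,R_2([x_1,x_4])^{-1}$,
because $B_{\{1,4\}}$ has class $2$. By \eqref{eqcomm}, $R_2(x_1)$ fixes $\nu$.

So the normalizer of $\langle \nu \rangle$ contains $R_1(x_2)$, $R_2(x_1)$ and the inversions. By lemma \ref{lemformulas} (1) and (6), it then contains the transposition $(1\,2)$. It also contains
$(2\,3)$ and $(1\,4)$, hence all permutations. It is thus equal to $G$.

\subsection{End of the proof}

It remains to see that every Magnus generator $g$ commutes with $t_4$ modulo $\langle \nu \rangle$. If $g$ moves $x_4$ or avoids $x_4$, this follows from lemma \ref{lemeasy}. If $g = R_j([x_k,x_4])^{\pm 1}$, it
follows from \eqref{eqcomm}. If $g = C_1(x_4)$, it is the definition of $\nu$. The generators $C_2(x_4)$ and $C_3(x_4)$ are obtained from $C_1(x_4)$ by permutations of $\{1,2,3\}$, which normalize both $T_4$ and
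$\langle \nu \rangle$. \qed

\end{document}
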